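\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\lh}{\preceq_{\mathrm h}}
\newcommand{\id}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Distributional Compatibility for Infinite Families of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two families $(Q_\theta)$ and $(F_\theta)$ are compatible if a single random
variable has distribution $F_\theta$ under $Q_\theta$ for every $\theta$. For
finite families with a spare source of randomness, this is known to be
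equivalent to heterogeneity order. We study infinite parametric families with
no spare randomness. For an exponential family with an arbitrary parameter set,
we show that every family whose domination survives some observation noise is
compatible with it if and only if it is incomplete on every open set. This
property depends only on the parameter set, and any polynomial constraint
implies it. For hypoelliptic constraints, and for a large class of families of
Brownian drifts, heterogeneity order is necessary and sufficient for
compatibility up to an explicit, arbitrarily small slack. The sufficiency
result extends to all rational models with fewer parameters than observations.
We end by solving Fisher's problem of the Nile for these models with open sets.

\medskip
\textbf{Keywords}: compatibility, heterogeneity order, elimination of
randomization, curved exponential family, convex integration.
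\end{abstract}

\section{Introduction}

\subsection{The main problem}

A statistical model is a family of probability measures on one space, and a
random variable has a distribution under each of them. Shen, Shen, Wang and
Wang \cite{SSWW} asked which families of distributions arise in this way.

\medskip
(A) Given probability measures $(Q_\theta)_{\theta\in\Theta}$ on $\Omega$ and
distributions $(F_\theta)_{\theta\in\Theta}$, is there one random variable $X$
with $Q_\theta\circ X^{-1}=F_\theta$ for all $\theta$?
\medskip

If so, the two families are called \emph{compatible}. A necessary condition is
that $(Q_\theta)$ dominates $(F_\theta)$ in heterogeneity order, which means
that a \emph{randomized} statistic with the required distributions exists. By
\cite[Theorem 3.17]{SSWW}, this is sufficient when $\Theta$ is finite and
$\Omega$ carries a continuous random variable independent of the likelihood
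ratios. For infinite $\Theta$, \cite[Theorem 2.2]{SSWW} restates (A) as an
equation for the unknown $X$. In the usual parametric models $\Theta$ is
infinite, and no such independent variable is left once the data are reduced
to a minimal sufficient statistic.

Two extreme cases are easy to describe. For finitely many atomless measures,
Lyapunov's theorem replaces any randomized statistic with finitely many values
by a non-randomized one. For a boundedly complete family, the distributions
determine the randomized statistic, so randomization can never be removed.
Curved models lie between these cases, and they lead to the question of this
paper.

\medskip
(B) For which infinite families does heterogeneity order guarantee
compatibility, without any spare randomness?
\medskip

Some slack is needed even for two measures \cite[Example 3.8]{SSWW}. We say
that $(F_\theta)$ is \emph{robustly dominated} if it remains dominated after
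some noise is applied to the observation. The noise may be arbitrarily weak:
rounding to a fine grid, or adding a small Gaussian error, will do.

Our main result, Theorem \ref{th:main}, answers (B) for exponential families
with a continuous density and an arbitrary parameter set
$\Theta\subseteq\R^d$:
\begin{quote}
every robustly dominated family is compatible with $(Q_\theta)$ if and only if
$(Q_\theta)$ is boundedly complete on no open subset of the sample space.
\end{quote}
Thus completeness, tested locally, is the only obstruction. The condition
depends on $\Theta$ alone. For semialgebraic $\Theta$ it says that
$\dim\Theta<d$, and for $d=1$ it is the M\"untz condition. Some transcendental
curves satisfy it and others do not.

In two settings we obtain an equivalence with heterogeneity order itself. If a
hypoelliptic polynomial vanishes on $\Theta$, the order holds if and only if
$((1-\varepsilon)F_\theta+\varepsilon F_{\theta_0})$ is compatible with
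$(Q_\theta)$ for every $\varepsilon\in(0,1)$ (Theorem \ref{th:hypo}). A
similar equivalence holds for infinite families of Brownian drifts (Theorem
\ref{th:brown}). Beyond exponential families, robust domination implies
compatibility in every rational model with fewer parameters than observations,
and this count is sharp (Theorem \ref{th:count}).

\subsection{Relation to earlier work}

\textbf{Simultaneous transport.} The results of \cite{SSWW} were developed into
a transport theory in \cite{WZ} and applied to exact p-values in \cite{ZRW},
where the null hypothesis for these p-values is a polytope and spare randomness
is assumed. Without spare randomness, finite families lead to backward Monge
martingale transports; see \cite{NWZ} for the line and \cite{E26} for results
in $\R^d$, including strict contractions.

\textbf{Elimination of randomization.} The finite case is due to Dvoretzky,
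Wald and Wolfowitz \cite{DWW}. For infinite families, Kingman and Robertson
\cite{KR} and Knowles \cite{K75} showed that Lyapunov's theorem holds on every
measurable subset exactly when the family is incomplete on every
\emph{measurable} set of positive measure. That condition already fails for a
normal mean restricted to a circle (Remark \ref{rem:knowles}). Our condition
involves only open sets, and our targets may be continuous.

\textbf{Ancillary statistics.} When all $F_\theta$ are equal, (A) is the
problem of the Nile of Fisher \cite{F36}. Neyman \cite{N46} solved it for
finite $\Theta$, and Feller \cite{F38} showed that it may have no solution in
general. For exponential families with polynomial constraints, Wijsman
\cite{W58} constructed unbiased estimators of zero by applying a differential
operator to a test function, an idea we use repeatedly. They give randomized
similar tests; see also \cite{L68}. Linnik, Romanovsky and Sudakov \cite{LRS}
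obtained non-randomized similar tests in the Behrens--Fisher problem. Kagan and
Malinovsky \cite{KM} describe the existence of ancillary functions of the
minimal sufficient statistic in curved families as an open problem.

\textbf{Convex integration.} Our existence proof uses the Baire category method
for differential inclusions, in the form found in \cite{Ki03} and \cite{DS09}.
That method needs localized oscillations of a definite size. Lemma
\ref{lem:fourier} obtains them from bare incompleteness, with no differential
equation available.

\subsection{Notation}

Throughout, $\Omega$ is a Polish space and $(Q_\theta)_{\theta\in\Theta}$ is a
non-empty family of mutually equivalent Borel probability measures on it. We
fix $\theta_0\in\Theta$ and write $Q=Q_{\theta_0}$. The measures $F_\theta$
live on a standard Borel space $E$, and a \emph{statistic} is a Borel map on
$\Omega$. For a Markov kernel $K$ we put
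$Q_\theta K=\int K(x,\cdot)\,Q_\theta(\d x)$. A family is \emph{boundedly
complete} if every bounded function with mean zero under all its members
vanishes almost everywhere. The Laplace transform of a compactly supported
integrable function $G$ on $\R^d$ is the entire function
$\widehat G(z)=\int G(x)e^{z\cdot x}\d x$.

\section{Compatibility and a sufficient condition}

We first recall the order of \cite{SSWW} and extend it to infinite families.

\begin{defn}
We write $(F_\theta)\lh(Q_\theta)$ if, for all
$\theta_1,\dots,\theta_n\in\Theta$ and all convex $f:\R^n\to\R$,
$$\int f\Big(\frac{\d F_{\theta_1}}{\d\bar F},\dots,
\frac{\d F_{\theta_n}}{\d\bar F}\Big)\d\bar F\le
\int f\Big(\frac{\d Q_{\theta_1}}{\d\bar Q},\dots,
\frac{\d Q_{\theta_n}}{\d\bar Q}\Big)\d\bar Q,$$
where $\bar F=\frac1n\sum_iF_{\theta_i}$ and $\bar Q=\frac1n\sum_iQ_{\theta_i}$.
\end{defn}

We identify $E$ with a Borel subset of $[0,1]$. Let $\mathcal K$ be the set of
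Markov kernels from $\Omega$ to $[0,1]$, modulo null sets, with the topology of
weak convergence of the measures $Q(\d x)K(x,\d y)$. This space is compact and
metrizable. Since bounded continuous functions are dense in $L^1(Q)$, the maps
\begin{equation}\label{eq:cont}
K\mapsto\iint a(x)f(y)\,K(x,\d y)\,Q(\d x),\qquad a\in L^1(Q),\ f\in C[0,1],
\end{equation}
are continuous. In particular, each set $\{K:Q_\theta K=F_\theta\}$ is closed.
The following lemma is due to Blackwell \cite{B53} and Le Cam \cite{LC64}.

\begin{lem}\label{lem:order}
The following are equivalent:
\begin{enumerate}[(i)]
\item $(F_\theta)\lh(Q_\theta)$.
\item There is a kernel $K$ with $Q_\theta K=F_\theta$ for all $\theta$.
\item There are kernels $K_n$ with $Q_\theta K_n\to F_\theta$ in total
variation for each $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $\Theta$, the equivalence of (i) and (ii) is
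\cite[Theorem 3.17]{SSWW} applied on $\Omega\times[0,1]$. The general case
follows from the finite intersection property in $\mathcal K$. Under (iii), any
limit point of $(K_n)$ satisfies (ii), by \eqref{eq:cont}. The converse is
trivial.
\end{proof}

Next we say precisely what we mean by noise.

\begin{defn}
A Markov kernel $K$ on $\Omega$ is \emph{regular} if, for almost every $x$ and
every $\eta>0$, there are a neighbourhood $U$ of $x$ and a measure $\alpha$ of
mass at least $1-\eta$ such that $K(x',\cdot)\ge\alpha$ for almost every
$x'\in U$. We call $\alpha$ a \emph{minorant} on $U$. The family $(F_\theta)$
is \emph{robustly dominated} by $(Q_\theta)$ if $(F_\theta)\lh(Q_\theta N)$ for
some regular kernel $N$.
\end{defn}

A kernel which is locally constant off a closed null set, such as rounding, is
regular. So is a kernel $k(x,y)\,m(\d y)$ with $k$ Borel and lower
semicontinuous in $x$. Indeed, take $\alpha(\d y)=\inf_{x'\in U}k(x',y)\,m(\d
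y)$, where the infimum is universally measurable, and apply monotone
convergence as $U$ shrinks to $x$. If $N$ is regular, so is $NK$ for every
kernel $K$. By Lemma \ref{lem:order}, robust domination therefore means that
$F_\theta=Q_\theta K$ for a single regular $K$.

\begin{defn}
The family $(Q_\theta)$ is \emph{uniformly incomplete} if there is $c>0$ such
that every open set $U$ carries a continuous function $g:U\to[-1,1]$ with
$$\int_Ug\,\d Q_\theta=0\ \text{ for all }\theta,\qquad
\int_Ug^2\,\d Q\ge c\,Q(U).$$
\end{defn}

\begin{theorem}\label{th:suff}
If $(Q_\theta)$ is uniformly incomplete, then it is compatible with every
family that it robustly dominates.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the non-empty set of regular $K\in\mathcal K$ with
$Q_\theta K=F_\theta$ for all $\theta$. These equations also hold on the
compact closure $\overline{\mathcal S}$. For $K\in\overline{\mathcal S}$, put
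$m_K(x)=\int y\,K(x,\d y)$ and
$$J(K)=\iint(y-m_K(x))^2K(x,\d y)\,Q(\d x)
=\int y^2\,\d F_{\theta_0}-\|m_K\|^2,$$
where the norm is that of $L^2(Q)$. By \eqref{eq:cont}, $K\mapsto m_K$ is
continuous for the weak topology of $L^2(Q)$, so $J$ is upper semicontinuous.
We need a zero of $J$.

\underline{Step 1.} We show that for each $K\in\mathcal S$ there are
$K_n\in\mathcal S$ with
\begin{equation}\label{eq:gain}
K_n\to K,\qquad \limsup_{n\to\infty}J(K_n)\le J(K)-cJ(K)^2.
\end{equation}
Fix $n\ge2$. Cover almost all of $\Omega$ by countably many open balls of
diameter at most $1/n$, each having a null boundary and a minorant of mass at
least $1-1/n$. Remove from each ball the closures of the earlier ones. This
gives disjoint open sets $U_i$ of full total measure, with minorants
$\alpha_i$. Let $y_i$ be the barycentre of $\alpha_i$, let
$s_i=\int(y-y_i)^2\alpha_i(\d y)$, and let $g_i$ be given by uniform
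incompleteness on $U_i$. Define
$$K_n(x,\d y)=K(x,\d y)+g_i(x)(y-y_i)\,\alpha_i(\d y),\qquad x\in U_i.$$
This is a Markov kernel, because $|g_i(x)(y-y_i)|\le1$ and the added measure
has total mass zero. Also $Q_\theta K_n=F_\theta$, because
$\int_{U_i}g_i\,\d Q_\theta=0$.

To check regularity, let $\alpha$ be a minorant of $K$ near $x\in U_i$, of mass
at least $1-\eta$. Replacing it by $\alpha\vee\alpha_i$, we may assume
$\alpha\ge\alpha_i$. Since $g_i$ is continuous,
$$(\alpha-\alpha_i)+\big(1+g_i(x)(y-y_i)-\eta\big)_+\,\alpha_i$$
is a minorant of $K_n$ near $x$, and its mass is at least $1-2\eta$. Hence
$K_n\in\mathcal S$.

Let $f(x,y)$ be bounded and $1$-Lipschitz. Each $g_i$ has $Q$-integral zero on
a set of diameter at most $1/n$, so the integrals of $f$ against $K_n$ and $K$
differ by at most $1/n$. Thus $K_n\to K$.

For almost every $x\in U_i$, the variance of $K(x,\cdot)$ is at most
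$\int(y-y_i)^2K(x,\d y)\le s_i+1/n$. Moreover, $m_{K_n}-m_K=s_ig_i$ on $U_i$.
Therefore
$$\|m_{K_n}-m_K\|^2\ge c\sum_is_i^2Q(U_i)
\ge c\Big(\sum_is_iQ(U_i)\Big)^2\ge c\,(J(K)-1/n)_+^2.$$
As $m_{K_n}-m_K\to0$ weakly, we have
$J(K_n)=J(K)-\|m_{K_n}-m_K\|^2+o(1)$, which gives \eqref{eq:gain}.

\underline{Step 2.} By Baire's theorem, the semicontinuous function $J$ has a
dense set of continuity points in $\overline{\mathcal S}$. Let $K^*$ be one of
them, and take $K^n\in\mathcal S$ with $K^n\to K^*$. By Step 1, there are
$\tilde K^n\in\mathcal S$ with $\tilde K^n\to K^*$ and
$J(\tilde K^n)\le J(K^n)-cJ(K^n)^2+1/n$. In the limit,
$J(K^*)\le J(K^*)-cJ(K^*)^2$, so $J(K^*)=0$. Hence
$K^*(x,\cdot)=\delta_{X(x)}$ for a statistic $X$. This statistic has
distribution $F_\theta$ under each $Q_\theta$, and in particular it takes
values in $E$ almost surely.
\end{proof}

\begin{rem}
The solutions are dense in $\overline{\mathcal S}$. So, given a regular kernel
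$K$, the statistic can be chosen to match $K$ exactly under every $Q_\theta$
and approximately, in the weak topology, under finitely many further measures
dominated by $Q$.
\end{rem}

\section{Characterizing compatibility in exponential families}\label{sec:exp}

In this section $\Omega\subseteq\R^d$ is open, $h:\Omega\to(0,\infty)$ is
continuous, and
\begin{equation}\label{eq:exp}
Q_\theta(\d x)=h(x)\,e^{\theta\cdot x-\psi(\theta)}\,\d x,\qquad\theta\in\Theta.
\end{equation}
Here $\Theta\subseteq\R^d$ is any non-empty set on which the normalizing
constant $\psi$ is finite. If $\Theta$ lies in no affine hyperplane, the
likelihood ratios determine $x$, so there is no spare randomness.

\subsection{A necessary and sufficient condition}

\begin{defn}
A set $\Theta\subseteq\R^d$ is \emph{sparse} if, for every $r>0$, there is a
bounded real function $G$, not almost everywhere zero and supported in
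$\{|x|\le r\}$, such that $\widehat G=0$ on $\Theta$.
\end{defn}

Sparseness is preserved by translations and invertible linear maps. If a
non-zero polynomial $P$ vanishes on $\Theta$, then $\Theta$ is sparse: take
$G=P(-\partial)\chi$ for a test function $\chi\ne0$, so that
$\widehat G=P\widehat\chi$.

\begin{theorem}\label{th:main}
For the family \eqref{eq:exp}, the following are equivalent:
\begin{enumerate}[(i)]
\item $(Q_\theta)$ is compatible with every family that it robustly dominates.
\item For every non-empty open $U\subseteq\Omega$, some statistic is uniformly
distributed on $[0,1]$ under all the measures $Q_\theta(\cdot\,|\,U)$.
\item There is no non-empty open $U\subseteq\Omega$ for which
$(Q_\theta(\cdot\,|\,U))$ is boundedly complete.
\item $\Theta$ is sparse.
\end{enumerate}
\end{theorem}

The key step is the next lemma. Sparseness gives no control on the shape of
$G$, which might be a narrow spike. We turn it into a wave of full amplitude by
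using the frequency at which its Fourier transform is largest.

\begin{lem}\label{lem:fourier}
If $\Theta$ is sparse, the family \eqref{eq:exp} is uniformly incomplete with
$c=1/3$.
\end{lem}

\begin{proof}
Let $U$ be open and non-empty. Choose $a\in C_c^\infty(U)$ with $a\ge0$,
$\sup a/h<1$ and $\int(a/h)^2\,\d Q>\frac23Q(U)$. Write
$a(x)=\int b(\zeta)e^{i\zeta\cdot x}\d\zeta$, and let
$C=\int|\zeta||b(\zeta)|\,\d\zeta<\infty$.

Given $r>0$, take $G$ as in the definition of sparseness. The function
$\xi\mapsto|\widehat G(-i\xi)|$ on $\R^d$ is continuous and vanishes at
infinity, so it attains its maximum at some $\xi$. Scale $G$ so that
$\widehat G(-i\xi)=e^{i\beta}$ with $\beta\in\R$. The function
$t\mapsto\widehat G(-i(\xi+t\zeta))$ has exponential type at most $r|\zeta|$
and is bounded by $1$ on $\R$. Bernstein's inequality gives
$$|\widehat G(-i(\xi+\zeta))-e^{i\beta}|\le r|\zeta|,\qquad\zeta\in\R^d.$$
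Consequently
$$\big(G*(ae^{i\xi\cdot})\big)(x)
=e^{i\xi\cdot x}\int b(\zeta)e^{i\zeta\cdot x}\,
\widehat G(-i(\xi+\zeta))\,\d\zeta$$
differs from $e^{i\beta}a(x)e^{i\xi\cdot x}$ by at most $Cr$. For
$\gamma\in\{0,\pi/2\}$, let $H_\gamma$ be the convolution of $G$ with
$a(x)\cos(\xi\cdot x+\gamma-\beta)$. Taking real parts, we obtain
\begin{equation}\label{eq:wave}
|H_\gamma(x)-a(x)\cos(\xi\cdot x+\gamma)|\le Cr,\qquad x\in\R^d.
\end{equation}
Since $\widehat G$ is a factor of $\widehat H_\gamma$, the continuous function
$g=H_\gamma/h$ has mean zero under every $Q_\theta$, provided its support lies
in $U$. For small $r$, this support lies in a fixed compact subset of $U$, on
which $h$ is bounded below. For one of the two values of $\gamma$,
$$\int(a/h)^2\cos^2(\xi\cdot x+\gamma)\,\d Q\ge\frac12\int(a/h)^2\,\d Q.$$
The right-hand side exceeds $Q(U)/3$, and neither it nor $C$ depends on $r$.
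By \eqref{eq:wave}, we get $|g|\le1$ and $\int g^2\,\d Q\ge Q(U)/3$ for small
$r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(iv)$\Rightarrow$(i): Combine Lemma \ref{lem:fourier} and Theorem
\ref{th:suff}.

(iv)$\Rightarrow$(ii): The family $(Q_\theta(\cdot\,|\,U))$ is again of the
form \eqref{eq:exp}. Apply the previous implication to a constant kernel.

(ii)$\Rightarrow$(iii): If $X$ is uniform, then $X-1/2$ is a non-trivial
bounded function with mean zero.

(iii)$\Rightarrow$(iv): Let $U$ be a ball of radius at most $r$ with closure in
$\Omega$, and let $g$ witness incompleteness on $U$. Take for $G$ a translate
of $gh\id_U$.

(i)$\Rightarrow$(iv): Compatibility prescribes only distributions, so we need a
kernel which forces the statistic to act locally. We may assume that $\Theta$
contains affinely independent points $\theta_0,\dots,\theta_d$, since otherwise
a polynomial of degree one vanishes on it. Let $q_i$ be the density of
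$Q_{\theta_i}$. Fix $x_0\in\Omega$ and $\delta\in(0,1)$, and put
$\ell_i=q_i(x_0)/q_0(x_0)$. Let $u_0=0$, and let $u_1,\dots,u_{2d}$ be the
functions
$$q_i-(1+\delta)\ell_iq_0,\qquad(1-\delta)\ell_iq_0-q_i,\qquad i=1,\dots,d.$$
The $u_j/h$ are distinct real-analytic functions on $\R^d$. Hence the open sets
$A_j=\{x\in\Omega:u_j(x)>u_l(x)\text{ for all }l\ne j\}$ cover almost all of
$\Omega$. For small $\delta$, the set $A_0$ is a parallelepiped, and it shrinks
to $x_0$ as $\delta\downarrow0$.

Let $K$ return $j$ on $A_j$ for $j\ge1$, and return $0$ or $-1$ with equal
probabilities on $A_0$. This kernel is regular, so by (i) there is a statistic
$X$ with distribution $Q_\theta K$ under each $Q_\theta$. Every $u_j$ is a
linear combination of densities in the family. With $X_+=\max(X,0)$, it follows
that
$$\sum_j\int_{\{X_+=j\}}u_j\,\d x=\sum_j\int_{A_j}u_j\,\d x
=\int\max_ju_j\,\d x.$$
This forces $X_+=j$ almost everywhere on $A_j$. Therefore
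$G=h\,(\id_{\{X=0\}}-\id_{\{X=-1\}})$ satisfies $|G|=h\id_{A_0}$ almost
everywhere, and $\widehat G=0$ on $\Theta$. Translating $x_0$ to the origin and
letting $\delta\downarrow0$ shows that $\Theta$ is sparse.
\end{proof}

The criterion can often be decided explicitly.

\begin{prop}\label{prop:sparse}
\begin{enumerate}[(i)]
\item A semialgebraic set $\Theta\subseteq\R^d$ is sparse if and only if
$\dim\Theta<d$.
\item A set $\Theta\subseteq\R$ is sparse if and only if
$\sum_{\theta\in\Theta\setminus\{0\}}1/|\theta|<\infty$.
\item For $a>0$, the curve $\{(t,t^a):t>0\}$ is sparse if and only if $a$ is
rational.
\item The transcendental curve $\{(t,\cosh\sqrt t):t>0\}$ is sparse.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $\dim\Theta<d$, a non-zero polynomial vanishes on $\Theta$
\cite[Section 2.8]{BCR}. Otherwise $\Theta$ has an interior point, and no
non-zero entire function vanishes on it.

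(ii) By the M\"untz theorem for intervals away from the origin
\cite[Section 4.2]{BE}, the functions $e^{\theta x}$, $\theta\in\Theta$, span a
dense subspace of $C[-r,r]$ if and only if the sum diverges. If it converges,
we obtain $G$ by mollifying an annihilating measure.

(iii) For rational $a$ the curve is algebraic. Let $a$ be irrational, and
suppose that $\widehat G$ vanishes on the curve. Then
$\widehat G(e^z,e^{az})=0$ for all $z\in\mathbb C$. Replacing $z$ by
$z+2\pi in$, $n\in\mathbb Z$, shows that $\widehat G(e^z,\cdot)$ has infinitely
many zeros on a circle. Hence $\widehat G=0$.

(iv) There are test functions $\chi\ne0$ of arbitrarily small support with
$|\partial_1^j\chi|\le C^{j+1}(j!)^{3/2}$ for all $j$. The series
$G=-\partial_2\chi-\sum_{j\ge0}(-\partial_1)^j\chi/(2j)!$ converges uniformly,
and $\widehat G(z)=(z_2-\cosh\sqrt{z_1})\,\widehat\chi(z)$.
\end{proof}

\begin{rem}\label{rem:knowles}
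Theorem \ref{th:main} does not follow from the Lyapunov theorem of
\cite{KR,K75}. Let $Q_\theta=N(\theta,I_2)$ with $|\theta|=1$, and let $A$ be
the square of a Cantor set of positive measure. The functions $b(x)e^{x_1}$,
with $b$ locally constant near $A$, are dense in $C(A)$ and solve $\Delta v=v$
near $A$. By Runge's theorem for elliptic operators
\cite[Section 4.4]{H}, they are uniform limits on $A$ of global solutions. By
the Fourier--Bessel expansion, these are in turn limits of linear combinations
of the $e^{\theta\cdot x}$, $|\theta|=1$. So the family is boundedly complete
on $A$, although $\Theta$ is sparse.
\end{rem}

\begin{rem}
Outside exponential families, (iii) does not imply (i). Let $A\subset(0,1)$ be
a Cantor set of positive measure, and take all positive continuous densities on
$(0,1)$ that are constant on each gap of $A$. Then (iii) holds, since every
open set meets a gap. But the closed span of these densities contains $L^1(A)$.
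Hence every ancillary statistic is constant on $A$, and none is uniform.
\end{rem}

\subsection{Equivalence of heterogeneity order and compatibility}

We now move the slack from the observation to the target, so that no condition
on the kernel remains. A polynomial $P$ is \emph{hypoelliptic} if
$P(\partial)$ has a fundamental solution that is smooth away from the origin
\cite[Section 11.1]{H}. Examples include the equations of spheres, the equation
$\theta_d+\frac12\sum_{i<d}\theta_i^2=0$ satisfied by Girsanov exponents, and
the polynomial $\prod_i|\theta-\theta^i|^2$ of a finite set $\{\theta^i\}$.

\begin{theorem}\label{th:hypo}
Suppose that a real hypoelliptic polynomial vanishes on $\Theta$. Then
$(F_\theta)\lh(Q_\theta)$ if and only if $(Q_\theta)$ and
$((1-\varepsilon)F_\theta+\varepsilon F_{\theta_0})$ are compatible for every
$\varepsilon\in(0,1)$.
\end{theorem}

\begin{proof}
The ``if'' part follows from Lemma \ref{lem:order} (iii). For the converse, by
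Theorem \ref{th:main} and Lemma \ref{lem:order}, it suffices to find a regular
kernel $N$ with $Q_\theta N=(1-\varepsilon)Q_\theta+\varepsilon Q$ for all
$\theta$.

Translation of the variable preserves hypoellipticity. We may therefore assume
that $\theta_0=0$ and $Q(\d x)=h(x)\,\d x$. Then $w_\theta=\d Q_\theta/\d Q$ is
a multiple of $e^{\theta\cdot x}$ and solves $P(\partial)w_\theta=0$. Let
$\Phi$ be a real fundamental solution of $P(-\partial)$ that is smooth away
from $0$. Let $\chi$ be a test function supported in $\{|x|<r\}$ and equal to
$1$ near $0$. Then $R=\delta_0-P(-\partial)(\chi\Phi)$ is a test function
supported in the same ball, and
\begin{equation}\label{eq:mean}
w_\theta(y)=\int R(x-y)\,w_\theta(x)\,\d x.
\end{equation}

Divide almost all of $\Omega$ into open cubes with closures in $\Omega$. Attach
to each cube such a function $R$, with $r$ less than the distance from the cube
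to $\R^d\setminus\Omega$. Then subdivide the cubes until every resulting cube
$C$, with its function $R_C$, satisfies
$$|R_C(x-y)-R_C(x-y')|\le\varepsilon h(x),\qquad x\in\Omega,\ y,y'\in C.$$
For $y\in C$, define
\begin{align*}
e(x,y)&=\frac1{h(x)}\Big(R_C(x-y)-\int R_C(x-y')\,Q(\d y'\,|\,C)\Big),\\
k(x,y)&=(1-\varepsilon)\Big(\frac{\id_C(x)}{Q(C)}+e(x,y)\Big)+\varepsilon.
\end{align*}
Since $|e|\le\varepsilon$, we have $k\ge0$. Since $\int_Ce(x,y)\,Q(\d y)=0$ for
every $C$, the formula $N(x,\d y)=k(x,y)\,Q(\d y)$ defines a Markov kernel for
almost every $x$. It is regular because $k$ is lower semicontinuous in $x$.
Finally, \eqref{eq:mean} gives
$\int k(x,y)w_\theta(x)\,Q(\d x)=(1-\varepsilon)w_\theta(y)+\varepsilon$.
\end{proof}

For any sparse $\Theta$, the slack can instead be paid for with a few
observations. It is classical that a sample can be regenerated from its
sufficient statistic by randomization. The next result does this
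deterministically.

\begin{cor}
Let $Z_1,\dots,Z_n$ be i.i.d.\ on a standard Borel space, with law proportional
to $e^{\theta\cdot t(z)}\nu(\d z)$, where $\theta$ ranges over a sparse set.
Put $S_j=t(Z_1)+\dots+t(Z_j)$, and let $m<n$. Suppose that under $\theta_0$
each of $S_m$ and $S_n$ has a density which is continuous and positive on an
open set and zero elsewhere. Then there is a Borel map $X$ such that $X(S_n)$
has the distribution of $(Z_1,\dots,Z_{n-m})$ for every $\theta$.
\end{cor}

\begin{proof}
Let $f_m$ and $f_n$ be the two densities. By sufficiency, the conditional law
of $(Z_1,\dots,Z_{n-m})$ given $S_n=x$ does not depend on $\theta$. Its density
with respect to the unconditional law under $\theta_0$ is
$f_m(x-\sum_it(z_i))/f_n(x)$, which is lower semicontinuous in $x$ on
$\{f_n>0\}$. Apply Theorem \ref{th:main}.
\end{proof}

For example, the mean and variance of $n\ge3$ observations from
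$N(\mu,\mu^2)$, $\mu>0$, can be decoded into $n-2$ independent observations
from $N(\mu,\mu^2)$, by a map that does not involve $\mu$. For the full normal
family, completeness makes this impossible.

\section{Compatibility beyond exponential families}

\subsection{General results}

Let $\Omega\subseteq\R^d$ be open, and let $Q_\theta$ have a smooth positive
density $q_\theta$. An open set is a \emph{chart} if it carries an operator
$L=\sum_{|\alpha|\le m}a_\alpha(x)\partial^\alpha$ with smooth real
coefficients such that $Lq_\theta=0$ for all $\theta$, and such that, for some
fixed $\xi\in\R^d$, the symbol $\sigma(x)=\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha$
has no zeros. The chart is \emph{analytic} if the coefficients are
real-analytic. Since $q_\theta>0$, necessarily $m\ge1$.

\begin{prop}\label{prop:pde}
If almost every point lies in a chart, then $(Q_\theta)$ is uniformly
incomplete with $c=1/3$.
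\end{prop}

\begin{proof}
Let $U$ be open and non-empty. Choose finitely many $\chi_j\in C_c^\infty(U)$
with disjoint supports, each inside a chart with data
$(L_j,m_j,\xi_j,\sigma_j)$, such that $\sup|\chi_j|<1$ and
$\sum_j\int\chi_j^2\,\d Q>\frac23Q(U)$. Put
$$g=\sum_jL_j^*\big(\lambda^{-m_j}\chi_j\cos(\lambda\,\xi_j\cdot x)/\sigma_j\big),$$
where $L_j^*$ is the formal adjoint. Integration by parts gives
$\int g\,\d Q_\theta=0$. As $\lambda\to\infty$, we have
$g=\sum_j\chi_j\cos(\lambda\,\xi_j\cdot x+\gamma_j)+O(1/\lambda)$ uniformly,
for constants $\gamma_j$. Hence $|g|\le1$ for large $\lambda$, and
$\int g^2\,\d Q\to\frac12\sum_j\int\chi_j^2\,\d Q$.
\end{proof}

Charts can be found by counting dimensions, as in the elimination argument of
Lipshitz \cite{Li88} for D-finite functions.

\begin{defn}
Let $\Omega$ be connected. The family is a \emph{rational model with $k$
parameters} if each $q_\theta$ is a finite linear combination of smooth
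functions $w_\eta$, where $\eta$ ranges over a semialgebraic set $H$ of
dimension $k$, and
$$B(x,\eta)\,\partial_iw_\eta(x)=A_i(x,\eta)\,w_\eta(x),\qquad i=1,\dots,d.$$
Here $A_i$ and $B$ are polynomials in $\eta$ whose coefficients are
real-analytic on $\Omega$, and $B$ has no zeros on $\Omega\times H$.
\end{defn}

\begin{theorem}\label{th:count}
In a rational model with $k<d$ parameters, almost every point lies in an
analytic chart. Hence the model is compatible with every family that it
robustly dominates.
\end{theorem}

\begin{proof}
Let $b\ge1$ bound the degrees of $A_i$ and $B$ in $\eta$. Define $A_{(0)}=1$
and, inductively,
$$A_{(\alpha+e_i)}=A_iA_{(\alpha)}+B\,\partial_iA_{(\alpha)}
-|\alpha|\,A_{(\alpha)}\,\partial_iB,$$
using one admissible $i$ for each multi-index. Then
$B^{|\alpha|}\partial^\alpha w_\eta=A_{(\alpha)}w_\eta$, and $A_{(\alpha)}$ has
degree at most $b|\alpha|$ in $\eta$. So the functions
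$B^{N-|\alpha|}A_{(\alpha)}$, $|\alpha|\le N$, have degree at most $bN$ in
$\eta$, and there are at least $N^d/d!$ of them.

The Zariski closure of $H$ has dimension $k$ \cite[Section 2.8]{BCR}, so its
Hilbert polynomial has degree $k$. Thus the polynomials of degree at most $bN$,
restricted to $H$, form a space of dimension $O(N^k)$. The real-analytic
functions on $\Omega$ form an integral domain. For large $N$, there are
therefore analytic $a_\alpha$, not all zero, with
$\sum_\alpha a_\alpha B^{N-|\alpha|}A_{(\alpha)}=0$ on $\Omega\times H$. The
operator $L=\sum_\alpha a_\alpha\partial^\alpha$ annihilates every $w_\eta$,
and hence every $q_\theta$. For a suitable $\xi$, its principal symbol is a
non-zero analytic function of $x$, which vanishes only on a closed null set.
The last assertion follows from Proposition \ref{prop:pde} and Theorem
\ref{th:suff}.
\end{proof}

\begin{exam}
Take $d$ i.i.d.\ real observations, and retain only the order statistics, so
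that $\Omega\subseteq\{x_1<\dots<x_d\}$.

1. Student's law with unknown location, scale and degrees of freedom has
$\partial_i\log w=-(\nu+1)(x_i-\mu)/(\omega+(x_i-\mu)^2)$. The theorem applies
when $d\ge4$.

2. For mixtures of $M$ normal laws with all parameters unknown, take
$w=\exp\sum_i(a_ix_i-b_ix_i^2)$, where the pairs $(a_i,b_i)$ take at most $M$
values. The theorem applies when $d>2M$.

3. The count is sharp. For densities proportional to
$\exp(\theta_1z+\dots+\theta_kz^k)$ on $(0,1)$, $\theta\in\R^k$, and $d\le k$,
the order statistics are determined by the first $d$ power sums and are
complete. Hence no non-constant function of them is ancillary.
\end{exam}

\subsection{Families of Brownian drifts}

For $\theta\in L^2[0,1]$, let $Q_\theta$ be the law on $C[0,1]$ of a standard
Brownian motion plus $\int_0^t\theta_u\,\d u$. Theorem 4.5 of \cite{SSWW}
describes how one drift can be changed into another. We treat infinitely many
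drifts at once, with an arbitrary target. The drifts may span a dense subspace,
in which case the likelihood ratios determine the whole path.

\begin{theorem}\label{th:brown}
Let $\Theta\subseteq L^2[0,1]$. Suppose that there are orthonormal
$e_1,\dots,e_d$ for which
$\{(\langle\theta,e_i\rangle)_{i\le d}:\theta\in\Theta\}$ is sparse. Then
$(F_\theta)\lh(Q_\theta)$ if and only if $(Q_{s\theta})_{\theta\in\Theta}$ and
$(F_\theta)_{\theta\in\Theta}$ are compatible for every $s>1$.
\end{theorem}

\begin{proof}
As $s\downarrow1$, $Q_{s\theta}\to Q_\theta$ in total variation. So the ``if''
part follows from Lemma \ref{lem:order} (iii).

Conversely, fix $s>1$, and write $\pi\theta=(\langle\theta,e_i\rangle)_i$ and
$E_i(t)=\int_0^te_i$. For the canonical process $B$, put $Z_i=\int e_i\,\d B$
and $B^\perp=B-\sum_iZ_iE_i$. Under $Q_{s\theta}$, the vector $Z$ has law
$N(s\pi\theta,I_d)$ and is independent of $B^\perp$. The kernel
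$z\mapsto N(z/s,(1-s^{-2})I_d)\otimes\mathrm{Unif}[0,1]$ is regular. By Theorem
\ref{th:main}, some function $(\tilde Z,V)$ of $Z$ has law
$N(\pi\theta,I_d)\otimes\mathrm{Unif}[0,1]$ under every $Q_{s\theta}$.

From $V$, construct a standard Brownian motion $W$ and an independent uniform
variable $V'$. Under $Q_{s\theta}$, the process
$$\tilde B=\sum_i\tilde Z_iE_i+s^{-1}B^\perp+\sqrt{1-s^{-2}}\;W^\perp$$
is Gaussian with the mean and covariance of $Q_\theta$, and it is independent
of $V'$. The kernel given by Lemma \ref{lem:order} can now be realized as a
function of $(\tilde B,V')$.
\end{proof}

The hypothesis holds, for instance, for the change-point drifts
$\id_{[\tau,1]}$, $\tau\in[0,1]$, whose integrals against $1$ and $t$ lie on a
parabola. It cannot be dropped. For $\Theta=L^2[0,1]$ the family is boundedly
complete, so the only kernel sending every $Q_{s\theta}$ to $Q_\theta$ is the
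one that rescales the path and adds Brownian noise.

\section{Application to the problem of the Nile}

Fisher \cite{F36} asked for a division of a village's land into lots whose
yields are in prescribed proportions, whatever the height $\theta$ of the
flood. In our notation, one seeks a partition whose $Q_\theta$-measures do not
depend on $\theta$. Theorem \ref{th:main} and Proposition \ref{prop:sparse}
settle this for exponential families with semialgebraic parameter sets.

\begin{cor}\label{cor:nile}
Let $\Theta$ in \eqref{eq:exp} be semialgebraic. If $\dim\Theta<d$, then every
distribution is the law of an ancillary statistic. If $\dim\Theta=d$, then
every ancillary statistic is almost surely constant.
\end{cor}

The second assertion is the classical completeness theorem. The statistics
obtained from Baire's theorem are only measurable. With analytic charts, the
lots can be chosen open, so that finitely many digits of the observation almost
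surely determine the lot.

\begin{theorem}\label{th:open}
Suppose that almost every point of $\Omega\subseteq\R^d$ lies in an analytic
chart. For every open $U\subseteq\Omega$ and all $p_1,\dots,p_M>0$ with sum
$1$, there are disjoint open sets $U_1,\dots,U_M\subseteq U$ with
$$Q_\theta(U_j)=p_j\,Q_\theta(U)\qquad\text{for all }\theta\text{ and }j.$$
Moreover, there is a statistic which is uniform on $[0,1]$ under every
$Q_\theta$ and continuous at almost every point.
\end{theorem}

The proof is given in Appendix \ref{app}. The theorem covers all rational
models with $k<d$. It also covers \eqref{eq:exp} whenever $h$ is analytic and a
non-zero polynomial $P$ vanishes on $\Theta$, with $Lq=P(\partial)(q/h)$.

\begin{exam}
For a sample from a bivariate normal law with zero means, unit variances and
correlation $\rho$, the minimal sufficient statistic is
$(\sum(X_i+Y_i)^2,\sum(X_i-Y_i)^2)$. Its law has the form \eqref{eq:exp} with
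$h(x)=(x_1x_2)^{n/2-1}$ and $\theta_1+\theta_2+8\theta_1\theta_2=0$. So this
model, singled out in \cite{KM}, is one instance of Theorem \ref{th:open}.
\end{exam}

\begin{rem}
We do not claim that the statistics can be chosen smooth. Also, outside the
settings of Theorems \ref{th:hypo} and \ref{th:brown}, we do not decide
compatibility for families that are dominated but not robustly dominated.
\end{rem}

\appendix
\section{Appendix: proof of Theorem \ref{th:open}}\label{app}

Up to a null set, $U$ is a countable disjoint union of bounded open sets whose
closures lie in analytic charts. It suffices to treat one of these sets. After
a rotation, we may assume that $\xi$ points along the first axis. Then $D=L^*$
has bounded analytic coefficients on $U$, and the coefficient $b$ of
$\partial_1^m$ is bounded away from zero.

Call $w$ \emph{admissible} if it has compact support in $U$, has bounded weak
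derivatives up to order $m$, and is smooth off a closed null set. For such $w$,
\begin{equation}\label{eq:zero}
\int Dw\,\d Q_\theta=\int w\,Lq_\theta\,\d x=0.
\end{equation}
The next lemma cancels a function exactly on a thin lens, while changing it
only slightly elsewhere.

\begin{lem}\label{lem:lens}
For every $\kappa>0$ there is a non-empty open set $\Lambda\subset(-1,1)^d$
with null boundary and the following property. Let $x_0\in U$, let $u$ be
smooth near $x_0$, let $p\in\R$, and suppose that $t=p+Du(x_0)>0$. For all
small $r$, there is an admissible $w$ supported in $x_0+r(-1,1)^d$ such that
$$p+D(u+w)=0\ \text{ on }x_0+r\Lambda,\qquad
|Dw|\le\kappa t\ \text{ a.e.\ elsewhere}.$$
\end{lem}

\begin{proof}
Write points as $(s,y)\in\R\times\R^{d-1}$, and take $x_0=0$. Fix a non-zero
$\beta\in C_c^\infty((-1,1)^{d-1})$ with $0\le\beta\le1$; for $d=1$, take
$\beta=1$. Fix $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$.
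For $0<\delta\le\frac12$, put $a(y)=\delta\beta(y)$,
$\Lambda=\{|s|<a(y)\}$, and
$$w_0(s,y)=\frac{\chi(s)}{m!}
\Big(s^m-(s-a(y))_+^m-(-1)^m(-s-a(y))_+^m\Big).$$
This function has bounded weak derivatives up to order $m$ and is smooth off
$\{|s|=a(y)\}$. It vanishes where $a(y)=0$, so it has compact support in
$(-1,1)^d$. On $\Lambda$ it equals $s^m/m!$. On $\{\pm s>a(y)\}$, the bracket
equals $s^m-(s\mp a)^m$, a polynomial divisible by $a$. Hence all derivatives
of $w_0$ of order at most $m$ are bounded there by $C_0\delta$, with $C_0$
independent of $\delta$.

By the Cauchy--Kovalevskaya theorem, there is an analytic solution $z$ of
$Dz=-p$ near $0$ whose Cauchy data on $\{s=0\}$ are those of the Taylor
polynomial of $u$ of degree $m$. All derivatives of $z-u$ of order at most $m$
vanish at $0$, except possibly $\partial_1^m(z-u)$. The equation gives
$\partial_1^m(z-u)(0)=-t/b(0)=:\tau$. Thus $\rho=z-u-\tau s^m/m!$ satisfies
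$\partial^\alpha\rho=O(|x|^{m+1-|\alpha|})$ for $|\alpha|\le m$.

Choose $\zeta\in C_c^\infty((-1,1)^d)$ equal to $1$ on $\Lambda$, and set
$$w(x)=\tau r^m\,w_0(x/r)+\zeta(x/r)\,\rho(x).$$
On $r\Lambda$ we have $u+w=z$, which gives the first assertion. Almost
everywhere else, $|Dw|\le C_1\delta t+O(r)$, where $C_1$ depends only on $C_0$
and the bounds on the coefficients of $D$. Choose $\delta$ with
$C_1\delta\le\kappa/2$, and then take $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
Let $\Lambda$ correspond to $\kappa=1/(4M)$. We construct admissible functions
$u_1^n,\dots,u_M^n$ with sum zero, and disjoint open sets
$O_n,U_1^n,\dots,U_M^n$ covering almost all of $U$. The functions
$\varphi_j^n=p_j+Du_j^n$, whose sum is $1$, will satisfy:
\begin{enumerate}[(a)]
\item on $U_j^n$, $\varphi_j^n=1$ and $\varphi_i^n=0$ for $i\ne j$;
\item on $O_n$, all $u_j^n$ are smooth and all $\varphi_j^n$ are positive.
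\end{enumerate}
Start with $u_j^0=0$, $U_j^0=\emptyset$ and $O_0=U$.

Given stage $n$ and $x_0\in O_n$, choose $j$ with $\varphi_j^n(x_0)\ge1/M$. For
each $i\ne j$, apply Lemma \ref{lem:lens} to $(u_i^n,p_i)$ to obtain $w_i$, and
put $w_j=-\sum_{i\ne j}w_i$. Take $r$ so small that the closed cube
$x_0+r[-1,1]^d$ lies in $O_n$ and $\varphi_i^n\ge\varphi_i^n(x_0)/2$ on it for
all $i$. After $w_i$ is added to $u_i^n$ for every $i$, property (a) holds on
the lens $x_0+r\Lambda$. On the rest of the cube, off a closed null set,
$$|Dw_i|\le\kappa\,\varphi_i^n(x_0)<\varphi_i^n(x_0)/2\quad(i\ne j),\qquad
|Dw_j|\le\kappa<\varphi_j^n(x_0)/2,$$
so property (b) holds there.

By Vitali's covering theorem, finitely many disjoint cubes of this kind cover
at least half of the Lebesgue measure of $O_n$. Make the modification in each
of them, and add each lens to the corresponding $U_j^n$. Obtain $O_{n+1}$ from
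$O_n$ by removing the closures of the lenses and the closed null sets. Then
$|O_{n+1}|\le(1-2^{-d-1}|\Lambda|)\,|O_n|$.

Let $U_j=\bigcup_nU_j^n$. Since $|O_n|\to0$, we have $\varphi_j^n\to\id_{U_j}$
almost everywhere on $U$, with $0\le\varphi_j^n\le1$. By \eqref{eq:zero},
$\int_U\varphi_j^n\,\d Q_\theta=p_jQ_\theta(U)$ for every $n$. Dominated
convergence proves the first assertion.

For the second, halve $\Omega$ in this way, halve each half, and continue. On
the set $\Omega'$ of points that belong to a piece of every generation, let the
successive choices be the binary digits of $X$. The set $\Omega'$ has full
measure, $X$ is uniform under every $Q_\theta$, and $X$ is continuous on
$\Omega'$ because the pieces are open. For $x\notin\Omega'$, define $X(x)$ as
the lower limit of $X(x')$ as $x'\to x$ within $\Omega'$. The extension is
continuous at every point of $\Omega'$.
\end{proof}

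\end{document}
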